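# An elementary proof of Cerveau's theorem on foliations of $\mathbb P^3$ with simple singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerveau proved that a codimension one foliation of $\mathbb P^3$ whose non-isolated singularities are simple is defined by a closed rational 1-form. We prove this by a power series recursion, a dimension count and a comparison of degrees. The proof also shows that the form is logarithmic.

## 1. Introduction

A codimension one holomorphic foliation $\mathcal F$ of degree $d$ on $\mathbb P^3=\mathbb P^3_{\mathbb C}$ is given by a 1-form $\Omega$ on $\mathbb C^4$ whose coefficients are coprime homogeneous polynomials of degree $d+1$. It satisfies $\Omega\wedge d\Omega=0$ and $i_R\Omega=0$, where $R$ is the Euler field. Let $Z$ be the union of the curves contained in $\operatorname{Sing}\mathcal F$.

**Theorem.** *Suppose that every non-isolated singularity of $\mathcal F$ is simple. Then $\mathcal F$ is defined by a closed rational 1-form. More precisely,*
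$$\Omega=f_1\cdots f_r\sum_{j=1}^r\lambda_j\frac{df_j}{f_j},\qquad \lambda_j\in\mathbb C^*,$$
*where the $f_j$ are irreducible homogeneous polynomials, and the surface $f_1\cdots f_r=0$ is reduced and has normal crossings along $Z$.*

The first assertion is the main theorem of [Ce]. As there, saddle-nodes and divergent normalizing coordinates are allowed, and nothing is assumed about isolated singularities.

### Previous work

The only proof of the full statement that I know is Cerveau's. It has three ingredients.

1. The Baum–Bott formula on a generic plane section and Malgrange's singular Frobenius theorem give a component of $Z$ along which the local formal closed forms defining $\mathcal F$ are unique up to constants.
2. A study of how the normalizing coordinates depend on the base point gives a formal meromorphic form along that component. In [Ce] this step is called "a delicate study" and is not written out.
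3. The extension theorems of Hironaka and Hironaka–Matsumura [HM] make this formal form rational.

Pereira [P1, §4.3] takes another route for non-dicritical foliations. He algebraizes the separatrices with a variant of Rossi's theorem and concludes with Deligne's theorem on logarithmic forms. He allows non-simple singularities, but on $\mathbb P^3$ he excludes saddle-nodes and requires each singular curve to lie in two distinct convergent separatrices defined along the whole curve. His result therefore does not contain Cerveau's. Another algebraicity criterion for separatrices, under a rank condition on residues, is in [P2].

### What is new

The contribution is a proof of the full theorem that uses none of the ingredients 1–3, and neither Rossi's nor Deligne's theorem. The sharper conclusion comes at no extra cost.

As in [P1], we algebraize the separatrices. Two observations make this elementary and remove the extra hypotheses.

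* Two formal separatrices cross along each branch of $Z$. The normal bundle of the branch in one of them is the normal bundle of the other in $\mathbb P^3$. It is thus a quotient of $T\mathbb P^3$, and so is positive whatever the eigenvalues are. Counting polynomials then shows that the separatrices are algebraic, with no need to know that they converge.
* Where the residue of the foliation on one separatrix vanishes along a singular curve, the residue on the other has no zero. This determines the total degree of the separatrices even when saddle-nodes are allowed.

The counting technique is classical [Ha, Bo, BM]. The local facts behind Lemmas 1 and 3 go back to [CC], and the final residue argument to [CL, BrM]. All of these steps are proved below.

Besides textbook complex geometry, we use two classical facts.

* **The curve $Z$ is not empty** [J, Prop. 2.6, p. 95]. Indeed, otherwise $\Omega$ vanishes only in codimension at least 3, and de Rham's division lemma [S] gives $d\Omega=\eta\wedge\Omega$ with $\eta$ polynomial. Comparing degrees gives $d\Omega=0$, contradicting $i_Rd\Omega=(d+2)\Omega$.
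* **Completion** of algebraic or analytic germs preserves dimension, reducedness and divisibility. The formal branches of an analytic germ are the completions of its analytic branches. See, for example, [R].

## 2. Simple singularities

Let $\omega$ be the restriction of $\Omega$ to an affine chart. We use the seven models of [Ce, §2], with denominators cleared. A singular point is *simple* if, in some formal coordinates $x_1,x_2,x_3$,
$$\omega=x_1\cdots x_\tau\sum_{i=1}^{\tau}a_i\frac{dx_i}{x_i},\qquad \tau\in\{2,3\},\tag{1}$$
where $(a_1,\dots,a_\tau)$ is a unit times one of the following vectors.

| Type | Vector | $u$ |
|---|---|---|
| 1 | $(1,\ \lambda)$ | |
| 2 | $(u,\ w)$ | $x_2^s$ |
| 3 | $(u+n_1w,\ n_2w)$ | $(x_1^{n_1}x_2^{n_2})^s$ |
| 4 | $(\alpha,\ \beta,\ 1)$ | |
| 5 | $(u,\ \beta u,\ w)$ | $x_3^s$ |
| 6 | $(u,\ \beta u+n_2w,\ n_3w)$ | $(x_2^{n_2}x_3^{n_3})^s$ |
| 7 | $(u+n_1w,\ \beta u+n_2w,\ n_3w)$ | $(x_1^{n_1}x_2^{n_2}x_3^{n_3})^s$ |

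Here $w=1+\varepsilon u$ with $\varepsilon\in\mathbb C$, and $s$ and the $n_i$ are positive integers. The numbers $\lambda$ in type 1, $\alpha,\beta,\alpha/\beta$ in type 4, and $\beta$ in type 5 lie outside $\mathbb Q_{\le0}$.

Fix such coordinates at each point of $Z$. No compatibility between different points is required. Call the formal surfaces $\{x_i=0\}$, $i\le\tau$, the *sheets*, and their pairwise intersections $\Gamma_{ij}=\{x_i=x_j=0\}$ the *axes*. The sheets are invariant: $\omega$ pulls back to zero on them.

We need only three properties of the table.

* **(A)** The zero set of $\omega$ is the union of the axes. So the axes are the branches of $Z$, and these branches are smooth.
* **(B)** For all integers $m,n\ge1$, the series $ma_i+na_j$ does not vanish identically on $\Gamma_{ij}$.
* **(C)** Either all the $a_i$ are units, or some $a_i$ vanishes identically on some $\Gamma_{ij}$. Whenever $a_i$ vanishes identically on $\Gamma_{ij}$, the series $a_j$ is a unit.

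For (A), note that some $a_j$ is a unit, and that each $a_i|_{x_i=0}$ is a unit times a monomial in $x_1,\dots,x_\tau$. For (B) and (C), note that $u$ vanishes on every axis except $\Gamma_{12}$ in type 5, where $(a_1,a_2)$ is a nonzero multiple of $(1,\beta)$.

(The arXiv version of [Ce] prints $dz$ for $dz/z$ in type 5, and $y^qz^q$ for $y^pz^q$ in type 6. Properties (A)–(C) hold under either reading.)

## 3. The sheets fit together along $Z$

**Lemma 1.** *Let $\Gamma$ be a branch of $Z$ at $p$. There are holomorphic coordinates $(x,y,t)$ centred at $p$, in which $\Gamma$ is a disc $\{x=y=0\}$, and holomorphic functions $\varphi_k,\psi_k$ on $\Gamma$, such that at every point $q\in\Gamma$ the two sheets containing $\Gamma$ are the formal graphs*
$$x=\sum_{k\ge2}\varphi_k(t)\,y^k\qquad\text{and}\qquad y=\sum_{k\ge2}\psi_k(t)\,x^k .$$

*Proof.* Start with any holomorphic coordinates in which $\Gamma$ has ideal $I=(x,y)$. At $q\in\Gamma$, number the formal coordinates so that $\Gamma=\Gamma_{12}$. By (1),
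$$\omega\equiv b_1x_2\,dx_1+b_2x_1\,dx_2 \pmod{I^2},$$
where $b_i=a_i$ if $\tau=2$ and $b_i=x_3a_i$ if $\tau=3$. The field $E=x\partial_x+y\partial_y$ satisfies $E(x_i)\equiv x_i \pmod{I^2}$ for $i=1,2$. Therefore
$$\omega(E)\equiv(b_1+b_2)\,x_1x_2\pmod{I^3},\tag{2}$$
and $b_1+b_2\not\equiv0$ on $\Gamma$ by (B).

By (2) at $q=p$, the quadratic part in $(x,y)$ of the holomorphic function $\omega(E)$ is $t^\ell Q_t(x,y)$, with $Q_t$ holomorphic in $t$ and $Q_0$ nondegenerate. After shrinking $\Gamma$, factor $Q_t$ into two linear forms holomorphic in $t$, and take these as the new $x$ and $y$.

Now (2) shows that at every $q$, up to order, $x_1$ and $x_2$ are unit multiples of $x$ and $y$ modulo $I^2$. Hence
$$\omega\equiv A(t)\,y\,dx+B(t)\,x\,dy\pmod{I^2}.$$
Here $A$ and $B$ are holomorphic because $\omega$ is, and $kA+B\not\equiv0$ for all $k\ge1$ by (B).

The sheet $x_1=0$ at $q$ is thus a graph $x=\sum_{k\ge2}\varphi_{k,q}\,y^k$ with $\varphi_{k,q}\in\mathbb C[[t-t(q)]]$. The pull-back of $\omega$ to this graph is zero. Its coefficient of $y^k\,dy$ gives
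$$(kA+B)\,\varphi_{k,q}=R_k(\varphi_{2,q},\dots,\varphi_{k-1,q}),$$
where $R_k$ is a polynomial, independent of $q$, with coefficients holomorphic on $\Gamma$.

By induction on $k$, the series $\varphi_{k,q}$ are the Laurent expansions of a single meromorphic function $\varphi_k$ on $\Gamma$. They are all power series, so $\varphi_k$ has no poles. The other sheet is treated in the same way. ∎

A *flag* is a triple $(p,\Gamma,S)$, where $p\in Z$, $\Gamma$ is a branch of $Z$ at $p$, and $S$ is a sheet at $p$ containing $\Gamma$. Write $S'$ for the other sheet containing $\Gamma$, and put $\sigma(p,\Gamma,S)=(p,\Gamma,S')$.

By Lemma 1, the tangent planes of $S$ and $S'$ are distinct and vary holomorphically along $\Gamma$. So the flags form an unramified double cover $C$ of the normalization of $Z$, with involution $\sigma$. This is a nonempty compact Riemann surface, possibly disconnected. We write $\mathcal O(1)$ and $T$ for the pull-backs to $C$ of $\mathcal O_{\mathbb P^3}(1)$ and $T\mathbb P^3$.

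Since $S$ and $S'$ meet transversally along $\Gamma$, we have a line bundle on $C$
$$L:=TS/T\Gamma\;\cong\;T/TS'.$$
By the Euler sequence, $T(-1)$ is generated by global sections, and so is its quotient $L(-1)$. Consequently
$$\deg L\ \ge\ \deg\mathcal O(1)\ >\ 0\quad\text{on every component of }C.\tag{3}$$

## 4. The sheets are algebraic

**Lemma 2.** *Some nonzero homogeneous polynomial vanishes on every sheet at every point of $Z$.*

*Proof.* Fix $m$. Let $V_k$ be the space of homogeneous polynomials $P$ of degree $m$ such that, for every flag $(p,\Gamma,S)$, the restriction $P|_S$ vanishes to order at least $k$ along $\Gamma$.

In the coordinates of Lemma 1, a polynomial $P\in V_k$ restricts to
$$P\Big(\sum_j\varphi_j(t)y^j,\ y,\ t\Big)=P_k(t)\,y^k+\text{higher powers of }y,$$
with $P_k$ holomorphic. The leading term $P_k(t)\,(dy)^{\otimes k}$ is independent of the coordinates. It defines a holomorphic section of $\mathcal O(m)\otimes L^{-k}$, which is zero exactly when $P\in V_{k+1}$. So
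$$V_k/V_{k+1}\hookrightarrow H^0\big(C,\ \mathcal O(m)\otimes L^{-k}\big).$$

On a component of $C$ where $\mathcal O(1)$ has degree $\delta$, this line bundle has degree at most $(m-k)\delta$, by (3). Its space of sections there is zero for $k>m$, and has dimension at most $m\delta+1$ for $0\le k\le m$.

Hence $\bigcap_kV_k$ has codimension $O(m^2)$ in $V_0$. Since $\dim V_0=\binom{m+3}{3}$, the intersection is nonzero for large $m$. ∎

Let $f$ be such a polynomial of least degree, and let $D=\{f=0\}$. The sheets are irreducible, so by minimality $f=f_1\cdots f_r$ is squarefree and each irreducible factor $f_j$ vanishes on some sheet $x_i=0$.

Then $x_i$ divides both $f_j$ and $df_j\wedge\omega$. Coprime polynomials have no common formal factor, so $f_j$ divides $df_j\wedge\omega$. Thus $D$ is invariant. At a regular point of $\mathcal F$ an invariant surface is a local leaf, so
$$\operatorname{Sing}D\subset\operatorname{Sing}\mathcal F.\tag{4}$$

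**Lemma 3.** *At each $p\in Z$ we have $f=\text{unit}\cdot x_1\cdots x_\tau$. In particular, $D$ has normal crossings along $Z$.*

*Proof.* The sheets are branches of $D$ at $p$. Suppose that $\{g=0\}$ is another branch, with $g$ irreducible. It meets the branch $x_1=0$ along a curve. By (4) and (A), $g$ vanishes on an axis, say $\Gamma_{12}$.

The field $v=a_2x_1\partial_{x_1}-a_1x_2\partial_{x_2}$ satisfies $\omega(v)=0$. Contracting $dg\wedge\omega\equiv0\pmod g$ with $v$ gives $v(g)\,\omega\equiv0\pmod g$. Hence $v(g)=\kappa g$ for some series $\kappa$.

Let $m$ be the order of $g(x_1,0,x_3)$ in $x_1$, and $n$ the order of $g(0,x_2,x_3)$ in $x_2$. Both are finite and positive. Restrict $v(g)=\kappa g$ to $x_2=0$ and to $x_1=0$, and compare lowest terms. This gives $\kappa=ma_2$ and $\kappa=-na_1$ on $\Gamma_{12}$, contradicting (B). ∎

## 5. Proof of the theorem

**The residue.** Since $D$ is invariant, at the smooth points of the cone over $D$ we have
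$$\Omega=\rho\,df,$$
where $\rho$ is homogeneous of degree $e=d+2-\deg f$. Thus $\rho$ is a rational section of $\mathcal O(e)$ on $D$, holomorphic at the smooth points.

At a point of $Z$, formula (1) and Lemma 3 give
$$\rho=\text{unit}\cdot a_i\quad\text{on the branch }x_i=0.\tag{5}$$
So $\rho$ is holomorphic on each of these branches. By (4), $D$ has only finitely many singular points off $Z$. Therefore $\rho$ is a holomorphic section of $\mathcal O(e)$ on the normalization $\widetilde D$ of $D$.

**The degree of $f$ is $d+2$.** A flag singles out a branch of $D$, which gives a holomorphic map $C\to\widetilde D$. Pull $\rho$ back to $C$. We claim that it has no zero on some component of $C$.

If all the $a_i$ are units at all points of $Z$, any component will do, by (5). Otherwise, the first part of (C) shows that $\rho$ vanishes identically on some component $C_0$. The second part of (C), applied at every flag of $C_0$, then shows that $\rho$ has no zero on $\sigma(C_0)$. This proves the claim.

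So $\mathcal O(e)$ is trivial on a component of $C$. By (3), $e=0$.

**Conclusion.** Now $\rho$ is a holomorphic function on the compact surface $\widetilde D$, so it equals a constant $\lambda_j$ on each $\{f_j=0\}$. The coefficients of the polynomial form
$$\Omega-f\sum_j\lambda_j\frac{df_j}{f_j}$$
therefore vanish on $D$, and so are divisible by $f$. They have degree $d+1<\deg f$, so they are zero. No $\lambda_j$ is zero, since $f_j$ does not divide $\Omega$.

The closed form $\Omega/f=\sum_j\lambda_j\,df_j/f_j$ is invariant under scaling and annihilated by $i_R$. It descends to a closed rational 1-form on $\mathbb P^3$ defining $\mathcal F$. ∎

**Remark.** It follows that every non-isolated singularity of $\mathcal F$ is holomorphically linearizable. Take holomorphic coordinates in which $D=\{y_1\cdots y_\tau=0\}$. Then $\omega/f=\sum_i\mu_i\,dy_i/y_i+dG$, with $\mu_i\in\mathbb C^*$ and $G$ holomorphic. Replacing $y_1$ by $y_1\exp(G/\mu_1)$ removes $dG$. In particular, saddle-nodes never occur, although the hypothesis allows them.
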